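# Centrality and Reversible Recursion: Simpler Proofs

Claude

*Autonomous unpublished manuscript*

> "Adjoint functors arise everywhere." — Saunders Mac Lane, in [ML98].

**Abstract.** The Centre theorem of Lemonnier's thesis gives three equivalent conditions for a strong monad on a symmetric monoidal category to have a centre. We prove it, in the same generality, without verifying the axioms of the centre one by one. An adjunction supplies the monad together with a faithful functor. Strength and commutativity are equations between Kleisli morphisms, so that functor reflects them. We also give a short proof of the thesis's adequacy theorem for reversible recursion, with no auxiliary language and no normalisation theorem.

**References.** Both theorems are taken from [Lem24]. The first is due to Carette, Lemonnier and Zamdzhiev [CLZ23], and the second to Chardonnet, Lemonnier and Valiron [CLV24].

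## 1 Introduction

To see that the centre of a monoid is a commutative monoid, one checks that it contains the unit and is closed under products. The equations are then inherited. We show that the centre of a strong monad can be handled in the same way, provided one works with the operations of the Kleisli category.

The thesis [Lem24] has several independent parts. We take as its main theorem the first that it announces, the Centre theorem [Lem24, §2.2.2], and prove it in §2 and §3. The independent §4 treats the principal theorem of its part on recursion [Lem24, §4.4]. We do not treat its internal language results or its results on quantum control.

### 1.1 Related Work

The proof of the Centre theorem in [Lem24], which is also that of the journal version of [CLZ23], builds a functor, a unit, a multiplication and a strength from terminal cones. Separate diagrams establish functoriality, four naturality conditions, the monad laws and commutativity, the last with twelve regions. The four strength axioms are left to similar diagrams. A further theorem identifies the Kleisli category by constructing an inverse functor. We know of no shorter proof in the literature.

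The premonoidal centre is due to Power and Robinson [PR97], as is the description of strengths by structure on the Kleisli category; see also [MU22]. Lemmas 2.2 and 2.4 are forms of their results. The thesis imports the second, and we prove both. That a right adjoint inherits a strength is also an instance of Kelly's doctrinal adjunction [Kel74], which we do not use.

The adequacy proof in [Lem24] introduces a language with bounded recursion and proves it strongly normalising, using reducibility candidates and a commutation theorem for rewriting systems. It then transfers adequacy through syntactic approximants. We use Plotkin's method of approximation relations [Plo77, Plo85]. The thesis sets that method aside because of the expected cost of constructing the relations, which is substantial for general recursive types [LMZ21].

### 1.2 Contribution

The tools below are classical. Our contribution is to show how much of the earlier proofs they remove.

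- For the Centre theorem, we obtain the isomorphism of categories first. All the remaining claims follow from it, so none of the diagrams listed above is needed.
- For adequacy, we observe that the relation needs no recursion on inductive types, because data never contain functions.

No lemma of [Lem24] is assumed.

## 2 Background

Fix a symmetric monoidal category $(\mathbf C,\otimes,I,\alpha,\lambda,\rho,\gamma)$.

### 2.1 Monads and Strengths

Let $(T,\eta,\mu)$ be a monad on $\mathbf C$. A morphism $f\colon X\rightsquigarrow Y$ of the Kleisli category $\mathbf C_T$ is a morphism $X\to TY$ of $\mathbf C$, and composition is $g\odot f=\mu\circ Tg\circ f$. The left adjoint $J\colon\mathbf C\to\mathbf C_T$ is the identity on objects, with $Jh=\eta\circ h$. Thus

$$f\odot Jh=f\circ h,\qquad Jh\odot f=Th\circ f. \tag{1}$$

Write $e_X\colon TX\rightsquigarrow X$ for $\mathrm{id}_{TX}$ regarded as a Kleisli morphism. Then

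$$\eta_X=J\,\mathrm{id}_X,\qquad Th=Jh\odot e_X,\qquad \mu_X=e_X\odot e_{TX}. \tag{2}$$

Besides coherence for symmetric monoidal categories, we use two textbook facts.

- **(A1)** A functor $L\colon\mathbf C\to\mathbf D$ has a right adjoint iff every comma category $L\downarrow X$ has a terminal object. These terminal objects form the counit [ML98, IV.1].
- **(A2)** If $L\dashv R$ has counit $\varepsilon$, then $RL$ is a monad. The assignments $X\mapsto LX$ and $f\mapsto\varepsilon\circ Lf$ define a fully faithful functor $F\colon\mathbf C_{RL}\to\mathbf D$ with $FJ=L$ [ML98, VI.1 and VI.5]. On homsets, $F$ is the bijection of the adjunction.

**Definition 2.1 (Strong and commutative monads).** A *strength* for $T$ is a family $\tau_{A,X}\colon A\otimes TX\to T(A\otimes X)$, natural in $A$ and $X$, such that

$$\tau\circ(A\otimes\eta)=\eta,\qquad \tau\circ(A\otimes\mu)=\mu\circ T\tau\circ\tau,$$
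$$T\lambda\circ\tau=\lambda,\qquad T\alpha\circ\tau=\tau\circ(A\otimes\tau)\circ\alpha.$$

Put $\tau'=T\gamma\circ\tau\circ\gamma$, and define $d,d'\colon TX\otimes TY\to T(X\otimes Y)$ by

$$d=\mu\circ T\tau\circ\tau',\qquad d'=\mu\circ T\tau'\circ\tau.$$

The strong monad is *commutative* if $d=d'$.

A *morphism of strong monads* is a natural transformation $\iota\colon S\Rightarrow T$ such that

$$\iota\circ\eta^S=\eta,\qquad \iota\circ\mu^S=\mu\circ T\iota\circ\iota,\qquad \iota\circ\tau^S=\tau\circ(A\otimes\iota).$$

If $\iota$ is monic, $S$ is a *submonad*, with *canonical embedding* $\mathbf C_S\to\mathbf C_T$ given by $f\mapsto\iota\circ f$. Our proof works whether "monic" is read componentwise or in the category of strong monads.

**Lemma 2.2 (Strength as equations).** *Let $T$ be any monad, and let $\tau_{A,X}\colon A\otimes TX\to T(A\otimes X)$ be any family of morphisms. For $f\colon X\rightsquigarrow Y$, put $A\ltimes f=\tau\circ(A\otimes f)$. Then $\tau$ is a strength iff the following equations hold in $\mathbf C_T$:*

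$$
\begin{aligned}
&\text{(K1)} & A\ltimes Jh&=J(A\otimes h),\\
&\text{(K2)} & A\ltimes(g\odot f)&=(A\ltimes g)\odot(A\ltimes f),\\
&\text{(K3)} & J(h\otimes Y)\odot(A\ltimes f)&=(B\ltimes f)\odot J(h\otimes X)\quad\text{for } h\colon A\to B,\\
&\text{(K4)} & J\lambda\odot(I\ltimes f)&=f\odot J\lambda,\\
&\text{(K5)} & J\alpha\odot((A\otimes B)\ltimes f)&=(A\ltimes(B\ltimes f))\odot J\alpha.
\end{aligned}
$$

*Proof.* Assume the equations. Since $A\ltimes e=\tau$, we can read off the axioms using (1) and (2).

- (K1) at $h=\mathrm{id}$ is the axiom for $\eta$.
- (K2) at $(g,f)=(e_X,e_{TX})$ is the axiom for $\mu$. At $(g,f)=(Jh,e_X)$ it is, by (K1), naturality in $X$.
- (K3), (K4) and (K5) at $f=e$ are naturality in $A$ and the axioms for $\lambda$ and $\alpha$.

Conversely, let $\tau$ be a strength. Precomposing the corresponding axioms with $A\otimes h$, $A\otimes f$, $I\otimes f$ and $(A\otimes B)\otimes f$ gives (K1), (K3), (K4) and (K5). The axiom for $\mu$ and naturality give

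$$\tau\circ(A\otimes\mu)\circ(A\otimes Tg)=\mu\circ T\tau\circ T(A\otimes g)\circ\tau,$$

and precomposing with $A\otimes f$ gives (K2). ∎

### 2.2 The Premonoidal Centre

Let $T$ be a strong monad. Put $f\rtimes A=\tau'\circ(f\otimes A)$. By (1) and naturality of $\gamma$,

$$f\rtimes A=J\gamma\odot(A\ltimes f)\odot J\gamma. \tag{3}$$

**Definition 2.3 (Central morphism [PR97]).** A morphism $f\colon X\rightsquigarrow Y$ *commutes with* $g\colon X'\rightsquigarrow Y'$ if

$$(Y\ltimes g)\odot(f\rtimes X')=(f\rtimes Y')\odot(X\ltimes g). \tag{4}$$

It is *central* if it commutes with every $g$.

By naturality of $\tau$ and $\tau'$, equation (4) reads, in $\mathbf C$,

$$d\circ(f\otimes g)=d'\circ(f\otimes g). \tag{5}$$

In particular, a strong monad is commutative if $e_X$ commutes with $e_Y$ for all $X,Y$.

**Lemma 2.4 (Closure).** *Every $Jh$ is central, and central morphisms are closed under $\odot$ and $A\ltimes-$.*

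*Proof.* By (3), (K1) and (K2), the operation $-\rtimes A$ preserves composition and sends $Jh$ to $J(h\otimes A)$. So (K3) says that $Jh$ is central, and two successive uses of (4) give closure under $\odot$.

By (K5), $J\alpha$ is natural in its last variable with respect to Kleisli morphisms. It is also natural in its middle variable. Indeed, by coherence, $\alpha_{A,X,B}$ is the composite

$$(A\otimes X)\otimes B\xrightarrow{\gamma}B\otimes(A\otimes X)\xrightarrow{\alpha^{-1}}(B\otimes A)\otimes X\xrightarrow{\gamma\otimes X}(A\otimes B)\otimes X\xrightarrow{\alpha}A\otimes(B\otimes X)\xrightarrow{A\otimes\gamma}A\otimes(X\otimes B).$$

Under $J$, these five arrows are natural in $X\in\mathbf C_T$, respectively by (3), (K5), (K3), (K5), and the image of (3) under $A\ltimes-$.

Now apply the functor $A\ltimes-$ to (4) and conjugate by $J\alpha$. The two naturality properties turn the result into (4) for $A\ltimes f$ and $g$. ∎

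The central morphisms therefore form a subcategory $Z(\mathbf C_T)$ containing every object, called the *premonoidal centre*. The functor $J$ corestricts to $\hat J\colon\mathbf C\to Z(\mathbf C_T)$.

## 3 The Centre of a Strong Monad

**Definition 3.1 (Central cone [CLZ23]).** A *central cone* of $T$ at $X$ is a pair $(A,f\colon A\to TX)$ such that $d\circ(f\otimes TY)=d'\circ(f\otimes TY)$ for every $Y$. A morphism $(A',f')\to(A,f)$ of such cones is a morphism $h\colon A'\to A$ with $f\circ h=f'$.

**Theorem 3.2 (Centre).** *For a strong monad $T$ on a symmetric monoidal category $\mathbf C$, these three conditions are equivalent.*

1. *There is a terminal central cone of $T$ at every object.*
2. *$T$ has a commutative submonad $\mathcal Z$ whose canonical embedding corestricts to an isomorphism $\mathbf C_{\mathcal Z}\cong Z(\mathbf C_T)$.*
3. *The functor $\hat J\colon\mathbf C\to Z(\mathbf C_T)$ has a right adjoint.*

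*Proof.* $(1\Leftrightarrow3)$. The cone equation is (5) at $g=e_Y$, and it implies (5) for every $g$ by precomposition with $A\otimes g$. So central cones at $X$ are exactly central morphisms into $X$. As $f\circ h=f\odot Jh$, their category is $\hat J\downarrow X$. Apply (A1).

$(2\Rightarrow3)$. The functor $\hat J$ is the left adjoint $\mathbf C\to\mathbf C_{\mathcal Z}$ followed by the given isomorphism.

$(3\Rightarrow2)$. Let $\mathcal Z$ be the monad of the adjunction. Its counit consists of central morphisms $\iota_X\colon\mathcal ZX\to TX$. The functor of (A2) is

$$F\colon\mathbf C_{\mathcal Z}\to Z(\mathbf C_T),\qquad Ff=\iota\odot Jf=\iota\circ f.$$

It is fully faithful and the identity on objects, so it is an isomorphism. Its faithfulness says that every $\iota_X$ is monic. From now on we use the symbols $J,\odot,\ltimes,e$ for both monads.

The morphism $A\ltimes\iota_X$ is central by Lemma 2.4, so we may define $\tau^{\mathcal Z}_{A,X}=F^{-1}(A\ltimes\iota_X)$. This means that

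$$\iota\circ\tau^{\mathcal Z}=\tau\circ(A\otimes\iota). \tag{6}$$

Precomposing with $A\otimes f$ gives $F(A\ltimes f)=A\ltimes Ff$.

Thus $F$ is faithful and preserves $J$, $\odot$ and $\ltimes$, so it reflects every equation written with these operations. The laws (K1)–(K5) are such equations, and hence $\tau^{\mathcal Z}$ is a strength by Lemma 2.2. By (3), so is the commutation equation (4). It holds for all pairs in $Z(\mathbf C_T)$, hence for all pairs in $\mathbf C_{\mathcal Z}$, and $\mathcal Z$ is commutative.

Finally, apply $F$ to the identities (2) for $\mathcal Z$. Since $Fe=\iota$, we obtain

$$\iota\circ\eta^{\mathcal Z}=\eta,\qquad \iota\circ\mathcal Zh=Th\circ\iota,\qquad \iota\circ\mu^{\mathcal Z}=\mu\circ T\iota\circ\iota.$$

Together with (6), these make $\mathcal Z$ a submonad of $T$, and its canonical embedding corestricts to $F$. ∎

**Remark 3.3.** By (A1), any given family of terminal central cones can serve as the counit. So the proof also yields the two preparatory theorems of [Lem24, §2.2.2]: those cones carry a commutative submonad, and its Kleisli category is the premonoidal centre.

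## 4 Adequacy for Reversible Recursion

The notation of this section is independent of the preceding ones.

### 4.1 The Language and its Semantics

We recall the definitions of [Lem24, Chapter 4].

**Syntax.** Base types, iso types, terms and isos are given by

$$
\begin{aligned}
A,B&::=\mathtt I\mid A\oplus B\mid A\otimes B\mid\mu X.A\mid X,\\
U,V&::=A\leftrightarrow B\mid U\to V,\\
t,u&::=*\mid x\mid c\,t\mid t\otimes u\mid\omega\,t\mid\mathtt{let}\ p=t\ \mathtt{in}\ u,\\
\omega&::=\{v_i\leftrightarrow e_i\}_{i}\mid\phi\mid\lambda\phi.\omega\mid\omega\,\omega'\mid\mathtt{fix}\,\phi.\omega.
\end{aligned}
$$

Only closed types are assigned to terms. The constructors $c$ are $\mathtt{inl}\colon A\to A\oplus B$, $\mathtt{inr}\colon B\to A\oplus B$ and $\mathtt{fold}\colon A[\mu X.A/X]\to\mu X.A$. *Values* $v$ use only the first four term formers, and $w$ always denotes a closed value. A pattern $p$ is a tuple $x_1\otimes\dots\otimes x_n$. Sets of clauses are finite, and the $e_i$ are terms of a restricted shape that plays no role here.

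*Orthogonality* is the least symmetric relation that contains $\mathtt{inl}\,t\perp\mathtt{inr}\,u$ and is closed under the contexts $c\,[-]$, $[-]\otimes s$, $s\otimes[-]$ and $\mathtt{let}\ p=s\ \mathtt{in}\ [-]$.

**Operational semantics.** A *valuation* $\sigma$ replaces term variables by closed values of the same types. Reduction of closed isos and terms is generated by

$$\mathtt{fix}\,\phi.\omega\to\omega[\mathtt{fix}\,\phi.\omega/\phi],\qquad(\lambda\phi.\omega)\,\omega'\to\omega[\omega'/\phi],$$
$$\{v_i\leftrightarrow e_i\}_i\ \sigma(v_j)\to\sigma(e_j),\qquad\mathtt{let}\ p=\sigma(p)\ \mathtt{in}\ u\to\sigma(u).$$

Isos reduce in the contexts $[-]\,\omega$ and $[-]\,t$. Terms reduce in the contexts $c\,[-]$, $[-]\otimes u$, $w\otimes[-]$, $\{v_i\leftrightarrow e_i\}_i\,[-]$ and $\mathtt{let}\ p=[-]\ \mathtt{in}\ u$. We write $t\downarrow$ if $t\to^*w$ for some $w$.

**The model.** Let $\mathbf C$ be any of the models of [Lem24, §4.3]: a $\mathbf{DCPO}$-enriched join inverse rig category in which the objects $0$ and $1$ are distinct. As is implicit there, "distinct" means non-isomorphic, since otherwise $[\![*]\!]=0$. Base types are interpreted by the rig structure and by initial algebras. The constructors are interpreted by the two injections and the algebra isomorphism.

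Write $f^\circ$ for the partial inverse of $f$, and call $f$ *total* if $f^\circ\circ f=\mathrm{id}$. We use only the following basic properties of such models (see [KAG17]).

- The operation $(-)^\circ$ is a contravariant involution that commutes with $\otimes$.
- Homsets are dcpos with least element $0$, where $f\le g$ iff $f=g\circ f^\circ\circ f$. Composition and $\otimes$ are continuous, and $0$ is absorbing for both.
- A family has a join if $f_i^\circ\circ f_j=0$ and $f_i\circ f_j^\circ=0$ for $i\ne j$. Composition preserves joins.
- Every $[\![c]\!]$ is total, $[\![\mathtt{inl}]\!]^\circ\circ[\![\mathtt{inr}]\!]=0$, and $\mathrm{id}_1\ne0$.

**Typing and denotation.** Put $[\![A\leftrightarrow B]\!]=\mathbf C([\![A]\!],[\![B]\!])$, and let $[\![U\to V]\!]$ be the dcpo of continuous maps. Every judgement has an unrestricted context of iso variables, interpreted by an environment $\rho$, which we omit when possible. A term also has a linear context $\Delta$, interpreted by a tensor product, and denotes a morphism $[\![\Delta]\!]\to[\![A]\!]$. We suppress the structural isomorphisms of $\otimes$.

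| Premises | Conclusion | Denotation |
|---|---|---|
| | $\vdash *:\mathtt I$ and $x:A\vdash x:A$ | $\mathrm{id}$ |
| $\Delta\vdash t:A$; $c\colon A\to B$ | $\Delta\vdash c\,t:B$ | $[\![c]\!]\circ[\![t]\!]$ |
| $\Delta\vdash t:A$; $\Delta'\vdash u:B$ | $\Delta,\Delta'\vdash t\otimes u:A\otimes B$ | $[\![t]\!]\otimes[\![u]\!]$ |
| $\omega:A\leftrightarrow B$; $\Delta\vdash t:A$ | $\Delta\vdash\omega\,t:B$ | $[\![\omega]\!]\circ[\![t]\!]$ |
| $\Delta\vdash t:\bigotimes_k A_k$; $\Delta',(x_k:A_k)_k\vdash u:B$ | $\Delta',\Delta\vdash\mathtt{let}\ p=t\ \mathtt{in}\ u:B$ | $[\![u]\!]\circ(\mathrm{id}\otimes[\![t]\!])$ |
| $\Delta_i\vdash v_i:A$; $\Delta_i\vdash e_i:B$; $v_i\perp v_j$ and $e_i\perp e_j$ for $i\neq j$ | $\{v_i\leftrightarrow e_i\}_i:A\leftrightarrow B$ | $\bigvee_i[\![e_i]\!]\circ[\![v_i]\!]^\circ$ |

Iso variables, abstraction and application are those of the simply-typed $\lambda$-calculus. If $\omega:U$ under the assumption $\phi:U$, then $\mathtt{fix}\,\phi.\omega:U$ denotes $\bigvee_nG^n(\bot)$, where $G(a)=[\![\omega]\!]_{\rho,\phi\mapsto a}$.

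The join in the table exists because $t\perp u$ implies $[\![t]\!]^\circ\circ[\![u]\!]=0$. This holds for opposite injections, and it is preserved by postcomposing with a total map, by tensoring and by precomposing.

**Theorem 4.1 (Adequacy).** *A closed well-typed term $t$ satisfies $t\downarrow$ iff $[\![t]\!]\neq0$.*

### 4.2 Soundness

Substitution preserves orthogonality and typing. For a term $t$, and for a term or iso $M$,

$$[\![\sigma(t)]\!]=[\![t]\!]\circ[\![\sigma]\!],\qquad[\![M[\omega/\phi]]\!]_\rho=[\![M]\!]_{\rho,\phi\mapsto[\![\omega]\!]_\rho}. \tag{7}$$

Here $[\![\sigma]\!]$ is the tensor of the $[\![\sigma(x)]\!]$, with identities at any variables not substituted. Both equations follow by induction on typing. The first uses only functoriality of $\otimes$, since isos have no free term variables. The second holds because the denotation is compositional.

Values denote total maps, as total maps are closed under $\circ$ and $\otimes$. In particular $[\![w]\!]\ne0$, since $\mathrm{id}_1\neq0$.

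**Lemma 4.2 (Matching).** *Let $\omega=\{v_i\leftrightarrow e_i\}_i:A\leftrightarrow B$ and $w:A$. If $w=\sigma(v_j)$, then $[\![\omega]\!]_\rho\circ[\![w]\!]=[\![\sigma(e_j)]\!]_\rho$. If $w$ is an instance of no $v_i$, then $[\![\omega]\!]_\rho\circ[\![w]\!]=0$.*

*Proof.* Let $v$ be a value of type $A$. If $w=\sigma(v)$, then $[\![v]\!]^\circ\circ[\![w]\!]=[\![\sigma]\!]$ by (7) and totality. If $w$ is not an instance of $v$, we show $[\![v]\!]^\circ\circ[\![w]\!]=0$ by induction on $v$. The value $v$ is then neither a variable nor $*$, which leaves three cases.

- If $v$ and $w$ begin with opposite injections, the composite is $0$.
- If they begin with the same constructor, cancel it by totality and use the induction hypothesis.
- If they are pairs, then by linearity some component fails to match, so one tensor factor is $0$.

Orthogonal values carry opposite injections at some position, so $w$ is an instance of at most one $v_i$. Distributing $[\![w]\!]$ over the join and using (7) gives the result. ∎

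**Proposition 4.3 (Soundness).** *If a closed well-typed term or iso $M$ reduces to $M'$, then $[\![M]\!]=[\![M']\!]$.*

*Proof.* For the two iso rules, use the second equation of (7) and, for $\mathtt{fix}$, the fixed point equation. For clauses, use Lemma 4.2. For $\mathtt{let}$, use the first equation of (7) and $[\![\sigma(p)]\!]=[\![\sigma]\!]$. Reduction in a context follows by compositionality. ∎

### 4.3 Proof of Adequacy

**Definition 4.4 (Approximation).** For $a\colon1\to[\![A]\!]$ and a closed term $t:A$, put

$$a\lhd t\iff a=0,\ \text{ or }\ t\to^*w\text{ and }a=[\![w]\!]\text{ for some }w.$$

Extend this to closed isos by induction on iso types:

- at $A\leftrightarrow B$, $f\lhd\omega$ iff $f\circ a\lhd\omega\,t$ whenever $a\lhd t$;
- at $U\to V$, $f\lhd\omega$ iff $f(a)\lhd\omega\,\omega'$ whenever $a\lhd\omega'$.

The base clause does not inspect $A$, so inductive types raise no question of existence.

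**Lemma 4.5.** *Let $M$ be a closed well-typed term or iso.*

1. *The set $\{a\mid a\lhd M\}$ contains the least element and is closed under suprema of increasing sequences.*
2. *If $M\to^*M'$ and $a\lhd M'$, then $a\lhd M$.*

*Proof.* At base types, only the claim about suprema needs an argument. A total map $f$ is maximal, since $f\le g$ gives $f=g\circ f^\circ\circ f=g$. So an increasing sequence of maps, each zero or total, is eventually constant.

At iso types, argue by induction on the type. The maps $f\mapsto f\circ a$ and $f\mapsto f(a)$ are continuous and preserve the least element, which gives the first claim. The second follows because isos reduce in the contexts $[-]\,t$ and $[-]\,\omega$. ∎

**Lemma 4.6 (Fundamental lemma).** *Let $\theta$ replace the iso variables in context by closed isos, with $\rho(\phi)\lhd\theta(\phi)$ for each $\phi$. For every well-typed iso $\omega$, every well-typed term $t$ and every valuation $\sigma$ of the term variables of $t$,*

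$$[\![\omega]\!]_\rho\lhd\theta(\omega),\qquad[\![\sigma(t)]\!]_\rho\lhd\theta\sigma(t).$$

*Proof.* We use simultaneous induction on typing, for all $\rho,\theta,\sigma$. The cases of $*$, of both kinds of variable and of both kinds of application follow directly from Definition 4.4.

*Constructors and pairs.* If a component denotes $0$, so does the whole term. Otherwise each component reduces to a value with the same denotation. Performing these reductions from left to right gives the required value.

*The term $\mathtt{let}\ p=t\ \mathtt{in}\ u$.* If $[\![\sigma(t)]\!]_\rho=0$, the whole term denotes $0$. Otherwise $\theta\sigma(t)\to^*w$ with $[\![\sigma(t)]\!]_\rho=[\![w]\!]$. Closed values of tensor type are pairs, so $w=\sigma'(p)$ for some $\sigma'$. The closed term then reduces to $\theta\sigma'\sigma(u)$, and by (7) the denotation in question is $[\![\sigma'\sigma(u)]\!]_\rho$. Apply the induction hypothesis for $u$ and Lemma 4.5(2).

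*The iso $\omega=\{v_i\leftrightarrow e_i\}_i$.* Let $a\lhd t$. We may assume $[\![\omega]\!]_\rho\circ a\ne0$. Then $a\neq0$, so $t\to^*w$ with $a=[\![w]\!]$. By Lemma 4.2, $w=\sigma(v_j)$ for some $j$ and $\sigma$, and $[\![\omega]\!]_\rho\circ a=[\![\sigma(e_j)]\!]_\rho$. Also

$$\theta(\omega)\,t\to^*\theta(\omega)\,w\to\theta\sigma(e_j).$$

Apply the induction hypothesis for $e_j$ and Lemma 4.5(2).

*The isos $\lambda\phi.\omega$ and $\mathtt{fix}\,\phi.\omega$.* Put $G(a)=[\![\omega]\!]_{\rho,\phi\mapsto a}$. The induction hypothesis says that

$$a\lhd\omega'\quad\text{implies}\quad G(a)\lhd\theta(\omega)[\omega'/\phi].$$

With Lemma 4.5(2), this settles the abstraction. For the fixed point, take $\omega'=\theta(\mathtt{fix}\,\phi.\omega)$, which reduces to $\theta(\omega)[\omega'/\phi]$. Then $a\lhd\omega'$ implies $G(a)\lhd\omega'$, and Lemma 4.5(1) gives $\bigvee_nG^n(\bot)\lhd\omega'$. ∎

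*Proof of Theorem 4.1.* If $t\to^*w$, then $[\![t]\!]=[\![w]\!]\ne0$ by Proposition 4.3. Conversely, Lemma 4.6 gives $[\![t]\!]\lhd t$, so $[\![t]\!]\neq0$ implies $t\downarrow$. ∎

## 5 Conclusion

The Centre theorem follows from the closure of central morphisms under three operations, because a faithful functor reflects the equations between those operations. Adequacy follows from one approximation relation, whose base case is the same at every data type.

The first argument also bears on commutants, which [Lem24] lists as future work. The proof of Lemma 2.4 keeps $g$ fixed, so it applies to the subcategory $\mathbf D$ of morphisms that commute with a given class of Kleisli morphisms. If $\mathbf C\to\mathbf D$ has a right adjoint, the proof of $(3\Rightarrow2)$, without its commutativity step, shows that $\mathbf D$ is the Kleisli category of a strong submonad of $T$.
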